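\documentclass{amsart}
\usepackage[top=1in, bottom=1in, left=1.25in, right=1.25in]{geometry}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[all,cmtip]{xy}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mthm}[thm]{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Casselman--Shahidi holomorphy for Arthur packets]{Casselman--Shahidi holomorphy for Arthur packets of symplectic and odd orthogonal groups over all local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

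\begin{abstract}
Casselman and Shahidi predicted that the poles of a standard intertwining operator are bounded by a product of $L$-factors when the inducing data are generic and tempered. Eisenstein series, however, are induced from the whole discrete spectrum, whose local components are usually neither. For symplectic and split odd orthogonal groups we prove the analogous statement for all such components. Over every local field of characteristic zero, the operator attached to a Speh representation and to any member of an Arthur packet becomes entire after division by an explicit product of $L$-factors read off from the Arthur parameter. Over $p$-adic fields this product is the exact denominator. The main work is at archimedean places. There we prove the holomorphy of Arthur's normalized operators in the right half-plane by globalizing with CM forms, and we reach the left half-plane by tensoring with finite-dimensional representations. As an application, every Eisenstein series induced from the discrete spectrum of a maximal Levi subgroup has only finitely many poles in the complex plane once it is multiplied by an explicit partial $L$-function.
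\end{abstract}
\maketitle

\section{introduction}
Let $F$ be a local field of characteristic zero, archimedean or not, and let $G_n$ be $Sp_{2n}$ or the split group $SO_{2n+1}$ over $F$. Take a Speh representation $\tau$ of a general linear group and a member $\pi$ of an Arthur packet $\Pi_\psi$ of $G_n$. We prove that
\[M^*(s,\tau,\pi):=\frac{1}{\alpha(s,\tau,\psi)}M(s,\tau,\pi):\ \tau|\det|^s\rtimes\pi\longrightarrow\tau^\vee|\det|^{-s}\rtimes\pi\]
is holomorphic on all of $\C$. The factor $\alpha$ is defined in the next section. When $F$ is $p$-adic, $\tau$ and $\pi$ are square-integrable and $\pi$ is generic, this is the conjecture of Casselman and Shahidi \cite{CS}, which Luo \cite{Luo1} proved for groups of classical type. The general pairs $(\tau,\pi)$ are, up to parabolic induction, those which arise as local components of discrete automorphic representations. They appear in the following three problems.
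\begin{enumerate}[(i).]
\item Degenerate principal series. For the Siegel parabolic subgroup and a character $\tau$, the normalization was found in the work on theta correspondence and integral representations \cite{PSR,KR,Ike}. Luo \cite{Luo2} treated a Speh representation together with a generic discrete series over $p$-adic fields, and asked in \cite{Luo1} for a uniform treatment of such induced representations. For general linear groups see \cite{MW89} and, over $p$-adic fields, the recent microlocal bounds of Droschl \cite{Dro}.
\item The residual spectrum. To separate the poles of Eisenstein series into a global and a local part, one needs Arthur's normalized operators to be holomorphic for $\re s\ge0$. M\oe glin proved this for $p$-adic fields \cite{Moe10}. At archimedean places she worked with regular infinitesimal character, and her results on Eisenstein series accordingly concern cohomological representations \cite{Moe11}. Generic Arthur parameters are treated in \cite[Appendix B]{JZ}. We remove all restrictions on the archimedean parameter.
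\item Eisenstein series to the left of the unitary axis. The functional equation controls their poles only if one controls every local operator on the whole plane, including the archimedean ones. Theorem \ref{thmglobal} does this for arbitrary discrete data.
\end{enumerate}

Factoring $M(s,\tau,\pi)$ through smaller groups gives a bound that is much too weak. If $\pi$ is trivial and $\tau$ is a character of $GL_1$, the $L$-factor of the pair is a product of about $2n$ Tate factors, and only one of them survives in $\alpha$. Over $p$-adic fields we deduce the left half-plane from M\oe glin's theorem by Aubert duality. Archimedean fields have neither her combinatorial description of packets nor this duality, and we use two other ideas.

In the right half-plane we argue globally. We place $\pi$ at both infinite places of a suitable number field, inside a discrete representation built from CM forms. An Eisenstein series attached to a cuspidal representation which is not self-dual has no poles for $\re s>0$. A local pole would then have to be cancelled by a central zero of an $L$-function, and a theorem of Rohrlich lets us avoid those zeros. Deducing local holomorphy from a global Eisenstein series is an idea used by Kim \cite{Kim}, and our handling of exponents follows \cite{MW89,Moe08}.

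In the left half-plane we use a difference equation in the style of Vogan--Wallach \cite{VW}. For a finite-dimensional representation $E$ and a suitable shift $\tau^+$ of $\tau$ there is a commutative diagram
\[\xymatrix@C=5em{(\tau_s\rtimes\pi)\otimes E\ar[r]^{M(s,\tau,\pi)\otimes1}\ar[d]_{e(s)}&(\tau^\vee_{-s}\rtimes\pi)\otimes E\ar[d]\\ \tau^+_s\rtimes\pi\ar[r]^{M(s,\tau^+,\pi)}&(\tau^+_s)^\vee\rtimes\pi,}\]
where $e(s)$ is a projection defined by the center of the enveloping algebra. Its poles are controlled by the annihilator of $\pi$, and they match the poles lost in passing from $\alpha(s,\tau,\psi)$ to $\alpha(s,\tau^+,\psi)$. There is one exception, at $s=-\half$ over $\R$, and we settle it by a second global argument.

Section \ref{secmain} states Main Theorem \ref{mainthm} and two corollaries. Section \ref{secproof} contains the proof, and Section \ref{secglobal} the application to Eisenstein series. We use Arthur's classification \cite{Art} throughout. By \cite{AGIKMS} it depends only on the twisted weighted fundamental lemma, and our results have the same status.

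\section{main theorem}\label{secmain}
\subsection{Certain induced representations}
We write $\times$ and $\rtimes$ for normalized parabolic induction, and $\tau_s=\tau|\det|^s$. For archimedean $F$ we use smooth Fr\'echet representations of moderate growth. Let $L_F$ be $W_F$ if $F$ is archimedean and $W_F\times SL_2(\C)$ otherwise. Let $S_b$ be the $b$-dimensional irreducible representation of $SL_2(\C)$. Then
\[S_b\otimes S_{b'}=\bigoplus_{j\in\Sigma(b,b')}S_{2j+1},\qquad \Sigma(b,b'):=\Big\{\tfrac{|b-b'|}2,\ \tfrac{|b-b'|}2+1,\ \dots,\ \tfrac{b+b'}2-1\Big\}.\]

An Arthur parameter of $G_n$ is a representation $\psi=\bigoplus_i\phi_i\boxtimes S_{b_i}$ of $L_F\times SL_2(\C)$ with values in the dual group, where each $\phi_i$ is irreducible and bounded. A summand has \emph{good parity} if it is self-dual of the same type as the dual group. We call $\psi$ \emph{discrete} if its summands are distinct and of good parity. Let $\phi_\psi$ be the associated Langlands parameter.

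For a unitary discrete series $\delta$ of a general linear group, the Speh representation $\tau=u(\delta,c)$ is the unique irreducible subrepresentation of $\delta_{-(c-1)/2}\times\dots\times\delta_{(c-1)/2}$. Its Arthur parameter is $\psi_\tau=\phi_\delta\boxtimes S_c$. We use the following known properties of packets, and one more which is stated in \S\ref{sectrans}.
\begin{enumerate}[({A}1)]
\item If $\psi=\psi_\tau\oplus\psi_0\oplus\psi_\tau^\vee$, then $\Pi_\psi$ consists of the summands of the unitary representations $\tau\rtimes\pi_0$ with $\pi_0\in\Pi_{\psi_0}$ \cite[\S2.4]{Art}.
\item The $L$-packet $\Pi_{\phi_\psi}$ is contained in $\Pi_\psi$, compatibly with the characters of component groups \cite[Proposition 7.4.1]{Art}.
\item If $F$ is archimedean, the members of $\Pi_\psi$ have the infinitesimal character of $\phi_\psi$. If $F$ is $p$-adic, their cuspidal supports have exponents in $\half\Z$, and involve only self-dual supercuspidal representations of general linear groups when $\psi$ is discrete. In the $p$-adic case Aubert duality maps $\Pi_\psi$ onto $\Pi_{\hat\psi}$, where $\hat\psi$ is obtained by exchanging the two copies of $SL_2$. These $p$-adic facts are due to M\oe glin; see \cite{Xu}.
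\end{enumerate}

\subsection{Intertwining operator}
For $\Xi=\bigoplus_i\phi_i\boxtimes S_{b_i}$ put
\[\alpha(s,\Xi)=\prod_iL\Big(s-\frac{b_i-1}2,\phi_i\Big),\qquad\beta(s,\Xi)=\prod_iL\Big(s+\frac{b_i+1}2,\phi_i\Big).\]
Let $R=\Lambda^2$ for symplectic groups and $R=Sym^2$ for orthogonal groups. Define
\[\alpha(s,\tau,\psi)=\alpha(s,\psi_\tau\otimes\psi)\,\alpha(2s,R\psi_\tau),\qquad\beta(s,\tau,\psi)=\beta(s,\psi_\tau\otimes\psi)\,\beta(2s,R\psi_\tau).\]
The quotient $r=\alpha/\beta$ is Langlands' normalizing factor for the Langlands parameters attached to $\psi_\tau$ and $\psi$, without its $\varepsilon$-factor. Let $M(s,\tau,\pi)$ be the standard intertwining operator, and put
\[M^*=\alpha^{-1}M,\qquad N=r^{-1}M=\beta M^*.\]
For two Speh representations we define $M^*_{GL}$ and $N_{GL}$ in the same way, from $M_{GL}(\tau_s,\tau'):\tau_s\times\tau'\to\tau'\times\tau_s$ and $\Xi=\psi_\tau\otimes\psi_{\tau'}^\vee$. As $\beta$ is finite and non-zero for $\re s>-\half$, the operators $M^*$ and $N$ have the same poles and zeros there.

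We write $\ord$ for the order of a pole, a zero counting negatively. Identities between operators are understood up to entire nowhere vanishing scalar functions. By \cite[Proposition 2.3.1]{Art}, the operator $N$ is holomorphic on $\re s=0$ and
\begin{equation}\label{fe}N(-s,\tau^\vee,\pi)\,N(s,\tau,\pi)=1.\end{equation}
The same holds for $N_{GL}$. We also have the factorizations
\begin{align}
M(s,\tau,\tau'\rtimes\pi)&=M_{GL}(\tau',\tau^\vee_{-s})\,M(s,\tau,\pi)\,M_{GL}(\tau_s,\tau'),\label{mult1}\\
M(s,\tau'\times\tau'',\pi)&=M(s,\tau',\pi)\,M_{GL}\big(\tau'_s,(\tau''_s)^\vee\big)\,M(s,\tau'',\pi).\label{mult2}
\end{align}
They pass to subquotients. They hold for $M^*$ when the Arthur parameters add, and for $N$ when the Langlands parameters add.

\begin{mthm}\label{mainthm}
Let $F$ be any local field of characteristic zero. Let $\tau$ and $\tau'$ be Speh representations, let $\psi$ be an Arthur parameter of $G_n$, and let $\pi\in\Pi_\psi$. Then $M^*(s,\tau,\pi)$ and $M^*_{GL}(\tau_s,\tau')$ are holomorphic for all $s\in\C$.
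\end{mthm}

\begin{rem}\label{remplus}
By \eqref{mult1} and \eqref{mult2}, the theorem extends to the case where $\tau$ is a product of unramified twists of Speh representations, and $\pi$ is a subquotient of a representation induced from such twists and a member of an Arthur packet. It therefore covers all local components of discrete automorphic representations, with no appeal to the Ramanujan conjecture.
\end{rem}

\begin{cor}\label{corexact}
If $\pi\in\Pi_{\phi_\psi}$, then $M^*(s,\tau,\pi)\ne0$ for $\re s>-\half$. If $F$ is $p$-adic, then for every $s\in\C$ there is $\pi\in\Pi_\psi$ with $M^*(s,\tau,\pi)\neq0$. Thus over $p$-adic fields $\alpha$ is the exact denominator for the packet.
\end{cor}

\begin{cor}\label{corchamber}
For every parabolic subgroup of $G_n$ and every member of an Arthur packet of its Levi subgroup, Arthur's normalized intertwining operators are holomorphic on the closed positive chamber. Moreover, $M^*(s,\tau,\pi)$ is bijective wherever $\beta(s,\tau,\psi)\beta(-s,\tau^\vee,\psi)$ is finite.
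\end{cor}

\begin{proof}[Proof of Corollaries \ref{corexact} and \ref{corchamber}]
The first assertion of Corollary \ref{corexact} is Lemma \ref{lemnonzero} below. For the second we may assume $\re s<0$. Choose $\pi$ whose Aubert dual lies in $\Pi_{\phi_{\hat\psi}}$ and apply \eqref{aubert}. In Corollary \ref{corchamber}, the first assertion follows by writing the operator as a product of operators of corank one. The second follows from Main Theorem \ref{mainthm} and \eqref{fe}.
\end{proof}

\begin{rem}
We do not claim that $\alpha$ is the exact denominator in the left half-plane when $F$ is archimedean. We also do not treat even orthogonal or unitary groups.
\end{rem}

\section{proof of main theorem \ref{mainthm}}\label{secproof}
We prepare three groups of lemmas and then give the proof in five steps.

\subsection{Local lemmas}
\begin{lem}\label{lemstrip}
The operators $M(s,\tau,\pi)$ and $M_{GL}(\tau_s,\tau')$, and their factors $\alpha$ and $\beta$, have poles only where $\re s\in\half\Z$. The operators $N$ and $N_{GL}$ are holomorphic for $|\re s|<\half$.
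\end{lem}
\begin{proof}
Embed $\tau,\tau',\pi$ in representations induced from supercuspidal representations, or from characters of the torus if $F$ is archimedean. By (A3) all exponents have real part in $\half\Z$, and those of $\tau$ are congruent modulo $\Z$. Our operators are restrictions of products of operators of corank one. Over a $p$-adic field these have poles only at unitary points. Over an archimedean field they have poles only where a Tate $L$-factor has one. This proves the first assertion for the operators, and for $\alpha$ and $\beta$ it is clear from the definitions. The second assertion follows, since we already know holomorphy on $\re s=0$.
\end{proof}

\begin{lem}\label{lemGL}
$N_{GL}(\tau_s,\tau')$ is holomorphic for $\re s>-\half$.
\end{lem}
\begin{proof}
This is essentially in \cite[Part I]{MW89}. Let $\tau=u(\delta,c)$ and $\tau'=u(\delta',c')$. We use induction on $c+c'$, and by Lemma \ref{lemstrip} we may assume $\re s>0$. By duality we may also assume $c\ge c'$. The embedding
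\begin{equation}\label{top}\tau_s\hookrightarrow u(\delta,c-1)_{s-\frac12}\times\delta_{s+\frac{c-1}2}\end{equation}
gives two factors. The first is holomorphic by induction. The second is the restriction of a product of normalized operators for tempered data, at exponents of real part at least $\re s+\frac{c-c'}2>0$. So it is holomorphic too.
\end{proof}

\begin{lem}\label{lemnonzero}
If $\pi\in\Pi_{\phi_\psi}$, then $\ord_{s_0}N(s,\tau,\pi)\ge0$ for every $s_0\in\C$.
\end{lem}
\begin{proof}
Write $\tau\otimes\pi$ as a Langlands quotient. Consider the operators $N_{Q'|Q}$ for its tempered data twisted by $|\det|^s$, with Langlands' normalization. For a suitable $Q$, the operator $N_{\bar Q|Q}$ is $N(s,\tau,\pi)$ composed with a holomorphic surjection and an inclusion. Choose $Q_+$ whose closed chamber contains the real part of the exponent at $s_0$. Then
\[N_{\bar Q_+|Q_+}=N_{\bar Q_+|\bar Q}\,N_{\bar Q|Q}\,N_{Q|Q_+}.\]
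The outer factors involve only operators of corank one at non-negative exponents, so they are holomorphic at $s_0$. The left side is non-zero at $s_0$ by the Langlands classification. Hence $N(s,\tau,\pi)$ cannot vanish there.
\end{proof}

\subsection{Global lemmas}
Let $k$ be a number field. Cuspidal representations $\rho$ of general linear groups are normalized to have central character trivial on $\R_{>0}$. The square-integrable automorphic forms on $G_n$ are the direct sum of spaces $\A^2_{\dot\psi}$ indexed by discrete parameters $\dot\psi=\boxplus_i(\rho_i,b_i)$ \cite[Theorem 1.5.2]{Art}. Here the pairs $(\rho_i,b_i)$ are distinct and each $\rho_i$ is self-dual. By the theorem of Jacquet and Shalika, the Hecke eigenvalues determine the multiset of all $\rho_i|\cdot|^\nu$ with $\nu=\frac{1-b_i}2,\dots,\frac{b_i-1}2$. We call it the \emph{support} of $\dot\psi$.

A \emph{letter} is a representation $\rho|\cdot|^\nu$. If $\rho$ is a representation of $GL_d$, the letter has degree $d$ and weight $d\re\nu$. Both are extended additively to words. A \emph{segment} is a word $(\rho|\cdot|^p,\rho|\cdot|^{p+1},\dots,\rho|\cdot|^q)$. A non-empty word $(x_1,\dots,x_l)$ is a \emph{prefix} of an automorphic form $\varphi$ if the constant term of $\varphi$ along $GL_{d_1}\times\dots\times GL_{d_l}\times G_m$ has a non-zero component which is cuspidal of type $x_1\otimes\dots\otimes x_l$ in the linear variables. Logarithmic terms are allowed. Langlands' criterion \cite[I.4.11]{MW95} says that $\varphi$ is square-integrable if and only if all its prefixes have negative weight. We need the following consequence.
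\begin{equation}\label{seg}\text{If $\varphi$ is not square-integrable, then some segment of weight $\ge0$ is a prefix of $\varphi$.}\end{equation}
To see this, take a prefix for which the ratio of weight to degree is maximal, and among those one of minimal degree $D$. The corresponding coefficients of the constant term on $GL_D$ satisfy Langlands' criterion. By \cite{MW89} they lie in residual Speh representations or are cuspidal, so the prefix is a segment.

Let $\dot\pi\subset\A^2_{\dot\psi}$ be irreducible, and let $\dot\tau=u(\rho,c)$ be a discrete automorphic representation of a general linear group. Let $\mathcal E(s,f)$ be the Eisenstein series of a holomorphic $K$-finite section $f$ of $\dot\tau_s\rtimes\dot\pi$, and let $M(s)$ be the global intertwining operator. By the constant term formula \cite{MW95,BL}, each prefix of $\mathcal E(s,f)$ is a shuffle of three words, each possibly empty:
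\begin{itemize}
\item a prefix $\mathbf a$ of a form in $\dot\pi$;
\item an initial part $\mathbf b$ of the segment of $\dot\tau_s$;
\item an initial part $\mathbf c$ of the segment of $\dot\tau^\vee_{-s}$.
\end{itemize}
The prefixes of the Laurent coefficients at $s_0$ are specializations of these. If $\re s_0>0$, then $\mathbf a$ and $\mathbf c$ have negative weight unless they are empty.

\begin{lem}\label{lemEis}
Let $\re s_0>0$.
\begin{enumerate}[(a).]
\item If $\rho$ is not self-dual or $2s_0\notin\Z$, then $\mathcal E(s,f)$ is holomorphic at $s_0$. If moreover $c=1$, so is $M(s)f$.
\item Suppose that $c=1$, that $\rho$ is self-dual, that $2s_0\in\Z$, and that $b<2s_0$ for all $(\rho,b)$ in $\dot\psi$. Then $\mathcal E(s,f)$ has at most a simple pole at $s_0$. Its residue is square-integrable, and the $\rho|\cdot|^{-s_0}$-component of the constant term of the residue is the residue of $M(s)f$.
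\end{enumerate}
\end{lem}
\begin{proof}
(a). Suppose there is a pole, and let $\varphi$ be the leading coefficient. Its Hecke eigenvalues are given by a multiset containing the letters of $\dot\tau_{s_0}$, which is not the support of a discrete parameter. So $\varphi$ is not square-integrable, and by \eqref{seg} it has a segment of weight $\ge0$ as a prefix. Under our hypothesis no segment contains letters from two of $\mathbf a,\mathbf b,\mathbf c$. Hence the segment consists of the first $c'$ letters of $\dot\tau_{s_0}$. The corresponding component of $\mathcal E(s,f)$ is $f$ if $c'=c$. Otherwise it is an Eisenstein series on a smaller group for $u(\rho,c-c')_{s+c'/2}\otimes\dot\pi$. It is holomorphic at $s_0$ by induction on $c$, a contradiction. If $c=1$, then $M(s)f$ is the $\rho^\vee|\cdot|^{-s}$-component of the constant term, and no other term specializes to the same letter.

(b). Let $\varphi$ be any coefficient of the polar part, and suppose a segment of weight $\ge0$ is a prefix of $\varphi$. It must contain the letter $\rho|\cdot|^{s_0}$. It is not reduced to that letter, since $f$ is holomorphic. Its other letters form a word $\mathbf a$ and have exponents of absolute value less than $s_0$. Hence $\mathbf a$ runs from some $p>-s_0$ to $s_0-1$. Then $p+s_0-1\ge0$, so $\mathbf a$ has weight $\ge0$, which is impossible. Thus all polar coefficients are square-integrable. The Casimir operator acts semisimply on square-integrable forms, and its eigenvalue on $\mathcal E(s,f)$ has non-zero derivative at $s_0$. So the pole is at most simple. The last assertion follows as in (a).
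\end{proof}

Now let $F$ be archimedean. Fix an imaginary quadratic field $K$ with quadratic character $\omega_K$. Fix a unitary Hecke character $\chi_0$ of $K$ which restricts to $\omega_K$ on the ideles of $\Q$ and equals $z/|z|$ at infinity. Let $S_0$ consist of $\infty$ and the primes at which $K$ or $\chi_0$ ramifies. Choose a real quadratic field $k_0$ in which they all split. Put $k=k_0$ if $F=\R$ and $k=k_0K$ if $F=\C$. Then $k$ has two infinite places, both with completion $F$.

Up to a unitary twist by a power of $|\cdot|$, an irreducible bounded representation $\phi$ of $W_F$ is one of
\[1,\quad\sgn,\quad\Ind(z/|z|)^t\ \ (t\ge1)\quad\text{if }F=\R,\qquad(z/|z|)^t\ \ (t\in\Z)\quad\text{if }F=\C.\]
We set $t(\phi)=0$ in the first two cases and $t(\phi)=t$ in the others. Let $\dot\phi$ be the cuspidal representation over $k$ obtained by base change from $1$, $\omega_K$, $\Ind_K^\Q\chi_0^t$ and $\chi_0^t$ respectively. Call a Hecke character of $k$ of order at most two \emph{admissible} if it is trivial at all places above $S_0$. If $F=\R$, $\xi$ is admissible, and $\sigma$ is a symplectic representation of $W_\Q$ unramified outside $S_0$, then
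\begin{equation}\label{root}\varepsilon(\half,\sigma|_{W_k}\otimes\xi)=1.\end{equation}
Indeed, the local root numbers above $S_0$ are signs which occur in equal pairs. The others are $\xi_w(-1)^{\dim\sigma/2}$, and their product is $1$.

\begin{lem}\label{lemglob}
Let $\psi=\bigoplus_i\phi_i\boxtimes S_{b_i}$ have only summands of good parity, and let $\pi\in\Pi_\psi$. Let $\rho_i=\dot\phi_i\otimes\xi_i$ with $\xi_i$ admissible, and assume that the pairs $(\rho_i,b_i)$ are distinct. For symplectic groups assume also that the product of the $\xi_i$ with $\dim\phi_i=1$ is trivial. Then $\dot\psi=\boxplus_i(\rho_i,b_i)$ is a discrete parameter. The space $\A^2_{\dot\psi}$ contains a representation $\dot\pi$ with component $\pi$ at both infinite places and component in $\Pi_{\phi_{\dot\psi_w}}$ at every finite place $w$.
\end{lem}
\begin{proof}
Each $\rho_i$ has the same type as $\phi_i$. For symplectic groups, the determinant of $\dot\psi$ is a power of $\omega_K$ which is trivial at infinity, hence trivial. Arthur's sign character $\varepsilon_{\dot\psi}$ is a product of root numbers of symplectic pairs $\rho_i\times\rho_j$. It is trivial by \eqref{root} if $F=\R$, and there are no such pairs if $F=\C$. Take a Whittaker datum which comes from $\Q$. At each finite place choose the member of the $L$-packet with trivial character, using (A2). The characters at the two infinite places are equal and of order at most two, so they cancel. The multiplicity formula now gives $\dot\pi$.
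\end{proof}

\subsection{Tensoring with finite-dimensional representations}\label{sectrans}
Let $F$ be archimedean and fix an embedding $F\to\C$. It determines a complex Lie algebra $\g$, which is the holomorphic factor if $F=\C$, and the standard representation $V$ of our group. We denote the center of the enveloping algebra by $Z(\g)$.

Let $P=M_PN_P$ be a maximal parabolic subgroup of a classical or general linear group, and write $J=J_{\bar P|P}$ for the standard operator. Let $E$ be an algebraic representation, and let $E^+$ be its highest weight space for the center of $M_P$. Let $\sigma$ be an irreducible representation of $M_P$, and let $\sigma^+\ne0$ be a generalized eigenspace of $Z(\mathfrak m_P)$ in $\sigma\otimes E^+$. For generic $s$, the subrepresentation $\Ind_P\sigma^+_s$ of $(\Ind_P\sigma_s)\otimes E$ is a generalized eigenspace of $Z(\g)$. Let $e(s)$ be the projection onto it, a rational function of $s$. Let $p:(\Ind_{\bar P}\sigma_s)\otimes E\to\Ind_{\bar P}\sigma_s^+$ be the natural surjection.

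\begin{lem}\label{lemdiff}
We have $p\circ(J(\sigma_s)\otimes1)=J(\sigma_s^+)\circ e(s)$. Consequently
\[\ord J(\sigma_s)\le\ord J(\sigma^+_s)+\ord e(s).\]
\end{lem}
\begin{proof}
On $\Ind_P\sigma_s^+$ the identity follows from the integral defining $J$, because the projection $E\to E^+$ is $\bar N_P$-invariant. Both sides vanish on the other generalized eigenspaces. The leading coefficient of $J(\sigma_s)$ has in its image a function whose value $v$ at $1$ is non-zero. Since $\sigma$ is irreducible, $v\otimes E^+$ has non-zero image in $\sigma^+$. So the left side of the identity has the same order as $J(\sigma_s)$.
\end{proof}

We bound $e(s)$ in an algebraic model. Let $\mathfrak q\subset\g$ be a parabolic subalgebra with Levi factor $\mathfrak l=\gl_{l_1}\oplus\dots\oplus\gl_{l_r}\oplus\g_m$, where $\g_m$ is the Lie algebra of $G_m$. For $\nu\in\C^r$ let $X(\nu)$ be the module produced from a character of $\mathfrak q$, that is, the restricted dual of a scalar generalized Verma module. We normalize it so that its infinitesimal character, also written $\nu$, consists of the strings $\nu_i-\frac{l_i-1}2,\dots,\nu_i+\frac{l_i-1}2$ and the half-sum of positive roots of $\g_m$.

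Let $A$ be a set of one or two indices with $l_a=c$ for $a\in A$, and put $E=\Lambda^{c|A|}V$. Let $\mu^+$ be the weight with entries $1$ on the blocks in $A$ and $0$ elsewhere. The module $X(\nu)\otimes E$ has a filtration indexed by the highest weights $\mu$ of $E|_{\mathfrak l}$, and the piece for $\mu$ has infinitesimal character $\nu+\mu$. Let $e(\nu)$ be the projection onto the piece for $\mu^+$, a rational function of $\nu$. Call $c$ \emph{critical} if $RS_c$ contains $S_1$. This means that $c$ is even for symplectic groups and odd for orthogonal groups.

\begin{lem}\label{lemverma}
Consider a point with $\re\nu_a\le-\half$ for all $a\in A$, at least one inequality being strict if $|A|=2$. Near this point $e(\nu)$ has at most simple poles along the following hyperplanes, and no other poles:
\begin{enumerate}[(a).]
\item $\nu_a\pm\nu_i=j$, where $a\in A$, $i\notin A$ and $j\in\Sigma(c,l_i)$;
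\item $\nu_a=-\half$, where $a\in A$, provided that $c$ is critical.
\end{enumerate}
\end{lem}
\begin{proof}
A pole requires $\nu+\mu$ to be conjugate to $\nu+\mu^+$ for some $\mu\ne\mu^+$. By Hartogs' theorem it suffices to study generic points of hyperplanes on which this happens. Such a hyperplane has the form $\nu_i=\mathrm{const}$ or $\nu_i\pm\nu_{i'}=\mathrm{const}$, and $\mu$ agrees with $\mu^+$ on the linear blocks not involved. The entries of $\mu$ lie in $\{0,\pm1\}$, and at most $c|A|$ of them are non-zero. So the hyperplane involves an index in $A$. We shall find at most one $\mu$ for each hyperplane. The pole is then at most simple, because the Casimir eigenvalues of the two pieces differ by a non-constant affine function of $\nu$.

Consider $\nu_a-\nu_i=\mathrm{const}$ with $i\notin A$; the other sign is reduced to this one by negating block $i$. Let the two strings run from $p$ to $q$ and from $p'$ to $q'$. Comparing sums, we see that $\mu$ raises the top $l\ge1$ entries of string $i$ and the top $c-l$ entries of string $a$. This replaces $q'-l+1$ by $q'+1$ and $p+l$ by $q+1$, whereas $\mu^+$ replaces $p$ by $q+1$. The results agree if and only if $l=q'-p+1$. So $\mu$ is unique, and the condition $1\le l\le\min(c,l_i)$ is that of (a). If both indices lie in $A$, the same comparison of sums shows that $\nu_a-\nu_{a'}=\mathrm{const}$ gives nothing.

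For the remaining hyperplanes we compare norms of real parts. Suppose $\mu$ has $l$ entries $1$ and $l'$ entries $-1$ on block $a$. On that block the squared norm of $\re(\nu+\mu)$ exceeds that of $\re(\nu+\mu^+)$ by
\[(c-l)(l-1-2\re\nu_a)+l'(1-2\re\nu_a+c-l').\]
If $\re\nu_a<-\half$, this is positive unless $l=c$. If $\re\nu_a=-\half$, it is positive unless $l'=0$ and $l\in\{0,c\}$. A non-zero dominant weight on $\g_m$ increases the norm. For a hyperplane $\nu_a+\nu_{a'}=\mathrm{const}$ with $a,a'\in A$, evaluate at a point where $\nu_a=\nu_{a'}$; this excludes it. For a hyperplane $\nu_a=\mathrm{const}$, the weight $\mu$ must vanish on block $a$ and on $\g_m$. Then $\nu_a+1=-\nu_a$, so $\nu_a=-\half$.

It remains to exclude this last hyperplane when $c$ is not critical. For symplectic groups $c$ is odd, and $\mu$ is not a weight of $E$ for reasons of parity. For orthogonal groups $c$ is even. The residue is a homomorphism between multiples of two non-isomorphic modules $X$, with centers $\pm\half$ on block $a$ and generic centers elsewhere. So it suffices to show that both are irreducible. Apply Jantzen's criterion \cite[Theorem 9.13]{Hum}. The only integral roots in the nilradical are the $e_i$ and $e_i+e_j$ of block $a$. For the string $(\frac c2-1,\dots,-\frac c2)$, every reflection that contributes gives an $\mathfrak l$-singular weight. For the string $(\frac c2,\dots,1-\frac c2)$ there are exactly two regular terms. They replace the pair of entries $(\frac c2,0)$ by $(-\frac c2,0)$ and by $(0,-\frac c2)$, so they cancel.
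\end{proof}

To apply this to Arthur packets, write
\[\psi|_{\C^\times\times SL_2}=\bigoplus_{i\in I}z^{\lambda_i}\bar z^{\mu_i}\boxtimes S_{b_i},\qquad\re(\lambda_i+\mu_i)=0.\]
Let $I_u$ be the set of $i$ with $\lambda_i=\mu_i=0$ for which $S_{b_i}$ has the type of the dual group. The other indices fall into pairs with equal $b_i$ and opposite $\lambda_i$.
\begin{enumerate}[({A}4)]
\item The annihilator of $\pi\in\Pi_\psi$ in $U(\g)$ contains an ideal induced from a parabolic subalgebra with Levi factor $\bigoplus\gl_{b_i}\oplus\g_u$, with one linear factor for each pair. The inducing ideal is given by the characters with centers $\lambda_i$, and by the maximal ideal of $U(\g_u)$ whose infinitesimal character is that of $\bigoplus_{i\in I_u}S_{b_i}$.
\end{enumerate}
This follows from the description of M\oe glin and Renard \cite{MR17,MR18,MR20}. They obtain $\pi$ by real and cohomological induction from characters and a member of a unipotent packet of good parity. Such members are special unipotent, so their annihilators are maximal \cite{Moe17,MR17,AAM}.

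Now let $\re s_0\in\half\Z$ be negative. The parameter of $\tau_{s_0}$ is $\phi\boxtimes S_c$, with $\phi$ in one of three cases:
\begin{enumerate}
\item[(C)] $F=\C$ and $\phi=z^y\bar z^x$, the embedding being chosen so that $\re y\le\re x$;
\item[(R1)] $F=\R$ and $\phi=|\cdot|^y$ or $|\cdot|^y\sgn$, in which case we put $x=y$;
\item[(R2)] $F=\R$ and $\phi=\Ind(z^y\bar z^x)$, with $x-y$ a positive integer.
\end{enumerate}
In each case $\re(x+y)=2\re s_0\le-1$. We choose $E$ and $\sigma^+=\tau^+\otimes\pi$ in Lemma \ref{lemdiff} as follows.
\begin{itemize}
\item In cases (C) and (R1), take $E=\Lambda^cV$ and $\tau^+=\tau\otimes\det$. The \emph{moving center} is $y$.
\item In case (R2) with $\re x<0$, take $E=\Lambda^{2c}V$ and $\tau^+=\tau\otimes\det$. The moving centers are $x$ and $y$.
\item In case (R2) with $\re x\ge0$, take $E=\Lambda^cV$. The moving center is $y$, and $\tau^+_{s_0}$ has parameter $\Ind(z^{y+1}\bar z^x)\boxtimes S_c$.
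\end{itemize}
In the last case we use that $\tau$ is cohomologically induced from a character of $GL_c(\C)$, and that translation acts on the inducing character in the weakly fair range \cite{Vog,KV}. If $x=y+1$, then $\tau^+$ is the product of two characters of $GL_c(\R)$ which differ by $\sgn\circ\det$. This happens only for $\re x=0$.

Let $\kappa$ be the number of triples $(w,i,j)$ such that $w$ is a moving center, $i\in I$, $j\in\Sigma(c,b_i)$ and $w+\lambda_i=j$. Note that then $\re\lambda_i>0$. Put $\epsilon=1$ if $c$ is critical and a moving center equals $-\half$, and $\epsilon=0$ otherwise.

\begin{lem}\label{lemproj}
For $\pi\in\Pi_\psi$ we have $\ord_{s_0}e(s)\le\kappa+\epsilon$.
\end{lem}
\begin{proof}
Consider the numbers $b_i$ with $i\in I_u$. There is an odd number of them for symplectic groups. For orthogonal groups we add a zero if necessary to make their number odd. Set one of them aside and arrange the others in pairs, so that numbers greater than $c$ are paired only with each other. The one set aside determines $\g_m$ with its trivial representation. A pair $b\ge b'$ determines a block of length $\frac{b+b'}2$ and center $\frac{b-b'}4$. The resulting produced module of $\g_u$ has the infinitesimal character in (A4). So its annihilator lies in the unique maximal ideal.

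Add the blocks of (A4) and the one or two blocks of $\tau_s$. We obtain a family $X(\nu(s))$. The annihilator of an induced representation contains the induced ideal, and the same holds for families over $\C[s]/(s-s_0)^l$. Hence every element of $U(\g)[s]$ which kills $X(\nu(s))$ modulo $(s-s_0)^l$ also kills $\tau_s\rtimes\pi$ modulo $(s-s_0)^l$. For generic $s$ no $\mu\ne\mu^+$ gives the infinitesimal character $\nu(s)+\mu^+$; in the last case above this holds because $y-x\notin\Sigma(c,c)$. So the projection is given on both families by one element of $Z(\g)\otimes\C(s)$, which acts through $U(\g)\otimes\mathrm{End}\,E$. Its order on $(\tau_s\rtimes\pi)\otimes E$ is therefore at most its order on $X(\nu(s))\otimes E$.

We count the hyperplanes of Lemma \ref{lemverma} through $\nu(s_0)$. The blocks of (A4) give $\kappa$ of them, and type (b) gives $\epsilon$. A non-moving block of $\tau$ gives none, because $\re(y\pm x)<0$. A pair $b\ge b'$ could give one only if
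\[w+\frac{b-b'}4\ge\Big|\frac c2-\frac{b+b'}4\Big|\]
for a moving center $w$, which would be real and negative. This forces $b>c>b'$, which we have excluded.
\end{proof}

\subsection{The proof}
\begin{proof}[Proof of Main Theorem \ref{mainthm}]
\underline{\bf Step 1} (Reduction step for the right half-plane). We first aim at the holomorphy of $N(s,\tau,\pi)$ for $\re s>-\half$. By Lemma \ref{lemstrip} we may assume $\re s>0$. Apply \eqref{mult2} to the embedding \eqref{top}. The factor for $u(\delta,c-1)$ is holomorphic by induction on $c$, and the middle factor by Lemma \ref{lemGL}. So it suffices to treat $\tau=\delta$ and $\re s>0$. By (A1), \eqref{mult1} and Lemma \ref{lemGL} we may also assume that $\psi$ is discrete.

\medskip
\underline{\bf Step 2} (Initial step: the right half-plane). Let $\re s_0>0$.

Suppose $F$ is $p$-adic. Absorb the imaginary part of $s_0$ into $\delta$. If $\delta$ is self-dual, holomorphy at $s_0$ is M\oe glin's theorem \cite[\S3.2]{Moe10}. If not, apply \eqref{mult1} to the cuspidal support of $\pi$. The linear factors are regular by (A3), and the middle factor converges.

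Suppose $F$ is archimedean. After a unitary twist, $\phi_\delta$ is in the list preceding Lemma \ref{lemglob}; put $t=t(\phi_\delta)$. Write $\psi=\bigoplus_i\phi_i\boxtimes S_{b_i}$ and $t_i=t(\phi_i)$. By good parity, the infinitesimal character of $\pi$ has all its entries in the coset $\frac{t_i+b_i-1}2+\Z$, which is independent of $i$. If $s_0+\frac t2$ is not in this coset, apply \eqref{mult1} to a principal series containing $\pi$. Again the linear factors are regular and the middle one converges. So we may assume that $s_0\in\half\Z$ and
\begin{equation}\label{parity}b_i=2s_0\ \Longrightarrow\ t+t_i\text{ is odd}.\end{equation}

Apply Lemma \ref{lemglob} with all $\xi_i=1$. Let $\rho$ be the twist of $\dot\phi_\delta$ by the base change of an even Dirichlet character $\xi$. We take $\xi$ of $p$-power conductor, for a fixed prime $p\notin S_0$ unramified in $k_0$. For all but finitely many $\xi$, the representation $\rho$ is not self-dual. If $b_i=2s_0$, then by \eqref{parity} the function $L(s,\rho\times\rho_i)$ is a product of functions
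\[L(s,\Ind_K^\Q\chi_0^m\otimes\omega\xi),\]
with $m$ odd and $\omega$ trivial or the quadratic character of $k_0$. These are twists by $\xi$ of finitely many newforms of even weight $|m|+1$. By Rohrlich's theorem \cite{Roh}, as stated in \cite[Theorem 13.5]{Kat}, a newform of even weight has only finitely many twists of $p$-power conductor with vanishing central value. So we can choose $\xi$ such that $L(\half,\rho\times\rho_i)\ne0$ whenever $b_i=2s_0$.

On $\rho_s\rtimes\dot\pi$ we have $M(s)=r(s)\bigotimes_vN_v(s)$, where
\begin{equation}\label{globalr}r(s)=\frac{L(2s,\rho,R)}{L(2s+1,\rho,R)}\prod_i\frac{L(s-\frac{b_i-1}2,\rho\times\rho_i)}{L(s+\frac{b_i+1}2,\rho\times\rho_i)}.\end{equation}
The functions here are products of complete Hecke $L$-functions. At $s_0$ the denominators are finite. The numerators are evaluated at points of $\half\Z$, and they can vanish only at $\half$, which we have excluded. So $r$ does not vanish at $s_0$. By Lemma \ref{lemnonzero}, no $N_w$ at a finite place vanishes there. But $M(s)$ is holomorphic at $s_0$ by Lemma \ref{lemEis}(a). Hence $N(s,\delta,\pi)\otimes N(s,\delta,\pi)$ is holomorphic at $s_0$, and so is $N(s,\delta,\pi)$.

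The theorem is now proved for $\re s>-\half$.

\medskip
\underline{\bf Step 3} (The left half-plane for $p$-adic $F$). We use the covariant Aubert functor $\sigma\mapsto\hat\sigma$; see \cite{Aub} and \cite[Appendix B]{AGIKMS}. It is exact and faithful, fixes supercuspidal representations, and commutes with unramified twists in families. It satisfies $\widehat{\Ind_P\sigma}\simeq\Ind_{\bar P}\hat\sigma$ functorially. In particular it preserves the order of a meromorphic family of intertwining maps.

By generic irreducibility, it sends $J_{P'|P}(\sigma_\nu)$ to $\gamma(\nu)J_{\bar P'|\bar P}(\hat\sigma_\nu)$ for a rational function $\gamma$. We claim that $\gamma$ has no zeros or poles. If $\sigma$ is supercuspidal and the corank is one, neither operator vanishes anywhere. They have poles only at unitary points, where they are adjoint to each other \cite{Wal}. So their orders agree, and the claim holds. It follows for all supercuspidal $\sigma$ by the product formula, and then in general by embedding $\sigma$ in a representation induced from a supercuspidal one.

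The representation $\hat\tau$ is again a Speh representation, with the two copies of $SL_2$ exchanged. If $\phi$ is an irreducible representation of $W_F$, the summand $\phi\boxtimes S_a\boxtimes S_b$ contributes $L(s+\frac{a-b}2,\phi)$ to $\alpha$. This has the same poles as $L(-s+\frac{b-a}2,\phi^\vee)$. So $\alpha(s,\tau,\psi)$ and $\alpha(-s,\hat\tau^\vee,\hat\psi)$ have the same poles. With (A3) we obtain
\begin{equation}\label{aubert}\ord_{s_0}M^*(s,\tau,\pi)=\ord_{-s_0}M^*(s,\hat\tau^\vee,\hat\pi).\end{equation}
Thus the left half-plane follows from the right one. The same argument applies to $M^*_{GL}$.

\medskip
\underline{\bf Step 4} (Induction step for archimedean $F$). Let $\psi$ be arbitrary. By Lemma \ref{lemstrip} we may assume that $\re s_0\in\half\Z$ is negative, and we use induction on $-2\re s_0$. The representation $\tau^+_{s_0}$ of \S\ref{sectrans} has larger exponent. It is a twist of a Speh representation, or a unitary product of two, which is covered by Step 2, Lemma \ref{lemGL} and \eqref{mult2}. So the theorem for $\tau^+$ may be assumed. By Lemmas \ref{lemdiff} and \ref{lemproj}, it is enough to prove
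\begin{equation}\label{drop}\ord_{s_0}\alpha(s,\tau,\psi)-\ord_{s_0}\alpha(s,\tau^+,\psi)\ge\kappa+\epsilon.\end{equation}

By inductivity, $\alpha$ at $s_0$ is a product of values $L(0,\chi)$ for characters $\chi$ of $\C^\times$ or $\R^\times$. The value $L(0,z^a\bar z^{a'})$ is infinite exactly when $a,a'\in\Z_{\le0}$. For $\R^\times$ the value is infinite exactly when $\chi(u)=u^{-m}$ with $m\in\Z_{\geq0}$. Passing to $\tau^+$ multiplies each $\chi$ by an algebraic character with non-negative exponents, so it never creates a pole.

In cases (C) and (R2), the characters coming from $\psi_\tau\otimes\psi$ are
\[z^{y+\lambda_i-j}\,\bar z^{x+\mu_i-j},\qquad i\in I,\quad j\in\Sigma(c,b_i).\]
The two exponents differ by an integer, and their sum has negative real part. If one of them is zero, the other is therefore a negative integer. There is then a pole, and it disappears when the zero exponent is raised. Each of the $\kappa$ triples gives a different character of this kind. For the moving center $x$ we use here that $\psi|_{\C^\times}$ is stable under conjugation when $F=\R$. In case (R1), a triple has $\re\lambda_i>0$, so it comes from a two-dimensional representation of $W_\R$, and the same argument applies. Thus the left side of \eqref{drop} is always at least $\kappa$.

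Suppose $\epsilon=1$ in case (C) or (R2). Since $c$ is critical, $R\psi_\tau$ contributes the character $z^{2y}\bar z^{2x}$. Both exponents are negative integers, and one of them is raised from $-1$ to $1$. This gives one more lost pole. So \eqref{drop} holds except in the following case:
\begin{equation}\label{exc}F=\R,\qquad\tau=\chi\circ\det\text{ on }GL_c\text{ with }\chi^2=1,\qquad c\text{ critical},\qquad s_0=-\half.\end{equation}

The induction never meets \eqref{exc} if $y$ is not real. This already gives the assertion on $M^*_{GL}$. Indeed, let $\pi$ run over the summands of $\tau'_{ih}\rtimes1$ for a generic real number $h$, and work at the point $s_0+ih$. In \eqref{mult1} the two factors on the left are holomorphic and invertible there, and their factors $\alpha$ are finite. So $M^*_{GL}(\tau_s,\tau')$ is holomorphic at $s_0$.

\medskip
\underline{\bf Step 5} (The remaining case \eqref{exc}). By (A1), \eqref{mult1} and the result on $M^*_{GL}$, we may assume that $\psi$ is discrete. The factor $\beta$ has a simple pole at $-\half$, so we must show that $\ord_{-1/2}N(s,\tau,\pi)\le1$. Put $\chi'=\chi\sgn$ and $\tau'=\chi'\circ\det$, so that $(\tau'_s)^+=\tau_{s+1}$. Let
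\[\mathcal U\subset\tau'_{-1/2}\rtimes\pi\]
be the image of $N(\half,\tau',\pi)$.

\smallskip
\emph{Claim 1. $\mathcal U$ is a direct sum of members of $\Pi_{\psi^+}$, where $\psi^+=\psi\oplus\chi'\boxtimes(S_{c+1}\oplus S_{c-1})$.}

For the $p$-adic analogue see \cite{Moe11}. Let $u=\chi'\circ\det$ on $GL_{c-1}$. The representation $\tau'_{1/2}$ is the image of $N_{GL}(\chi'_{c/2},u)$. By \eqref{mult1} and \eqref{mult2},
\[N(\half,\tau',\pi)\circ N_{GL}(\chi'_{c/2},u)=N(0,u,\pi)\circ N(\tfrac c2,\chi',u\rtimes\pi),\]
and $N(0,u,\pi)$ is invertible. By (A1) it therefore suffices to prove the claim for the image of $N(\frac c2,\chi',\pi^-)$, where $\pi^-\in\Pi_{\psi^-}$ and $\psi^-=\psi\oplus2(\chi'\boxtimes S_{c-1})$. We may assume that this image is non-zero.

Since $c$ is critical, all summands of $\psi^-$ have good parity. Apply Lemma \ref{lemglob} to $\pi^-$, choosing the $\xi_i$ so that the $\rho_i$ are pairwise distinct. For symplectic groups this is compatible with the condition on the product, since there are at least three one-dimensional $\phi_i$. If $c>1$, let $\eta$ be the character $\rho_i$ attached to one copy of $\chi'\boxtimes S_{c-1}$. If $c=1$, let $\eta$ be an admissible twist of $\dot\chi'$ different from all the $\rho_i$.

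If $b_i=c$, then $\phi_i$ is two-dimensional and symplectic. By \eqref{root}, all admissible twists of $\dot\phi_i\otimes\eta$ have root number $1$. By \cite[Theorem B]{FH}, infinitely many of them have non-zero central value. So we can choose these $\xi_i$ last, in such a way that $L(\half,\rho_i\otimes\eta)\ne0$ whenever $b_i=c$.

The function \eqref{globalr} for $\rho=\eta$ then has a simple pole at $\frac c2$. It comes from $(\eta,c-1)$ if $c>1$, and from $L(2s,\eta^2)$ if $c=1$. All the local operators are holomorphic at $\frac c2$ by Step 2, and they are non-zero by Lemma \ref{lemnonzero} and our assumption. So the residue of $M(s)$ has as its image the tensor product of the local images. By Lemma \ref{lemEis}(b), this image is a quotient of a space of square-integrable forms. Their parameter is obtained by replacing $(\eta,c-1)$ by $(\eta,c+1)$, and its component at a real place is $\psi^+$. This proves Claim 1.

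\smallskip
Let $e(s)$ be the projection on $(\tau'_s\rtimes\pi)\otimes E$, with $E=\Lambda^cV$. By Lemma \ref{lemproj}, $(s+\half)^{\kappa+1}e(s)$ is holomorphic at $-\half$. Let $e_0$ be its value there.

\smallskip
\emph{Claim 2. $e_0(\mathcal U\otimes E)=0$.}

Pass to the group of rank larger by $c$, with standard representation $\tilde V$ and $\tilde E=\Lambda^c\tilde V$. Let $e(s,s')$ be the projection on $(\tau'_s\times\tau'_{s'}\rtimes\pi)\otimes\tilde E$ which raises the first block. The proof of Lemma \ref{lemproj}, with one more block, shows that
\[\tilde e(s,s')=(s-s')(s+\half)^{\kappa+1}e(s,s')\]
is holomorphic at $(-\half,-\half)$. We compute its value $\tilde e_0$ there along two lines.

First put $s'=-\half$ and restrict to $(\tau'_s\rtimes\mathcal U)\otimes\tilde E$. The number $\kappa$ is the same for $\psi^+$ as for $\psi$. By Claim 1 and Lemma \ref{lemproj}, the projection on this family has order at most $\kappa+1$. It is multiplied by $(s+\half)^{\kappa+2}$, so
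\begin{equation}\label{kill}\tilde e_0\big((\tau'_{-1/2}\rtimes\mathcal U)\otimes\tilde E\big)=0.\end{equation}

Next put $s'=s$. Let $\tilde E_{>0}$ be the sum of the positive weight spaces for the center of the first factor $GL_c$. The subspace $\tilde E_{>0}\oplus E$ of $\tilde E$ defines a subrepresentation $B_s$ with a surjection
\[q:B_s\longrightarrow\tau'_s\rtimes\big((\tau'_s\rtimes\pi)\otimes E\big).\]
For generic $s$, exactly two pieces have the relevant infinitesimal character. They are the subrepresentation $\tau_{s+1}\times\tau'_s\rtimes\pi$, which lies in $\ker q$, and the piece $\tau'_s\times\tau_{s+1}\rtimes\pi$ of the quotient. The residue of $e(s,s')$ along $s'=s$ maps the second piece to the first, and kills the first piece and all other generalized eigenspaces. Hence on $B_s$ we have
\[\tilde e(s,s)=D\circ\big(1\rtimes(s+\half)^{\kappa+1}e(s)\big)\circ q\]
for a map $D$ from the second piece to the first. Restricting to the subspace $\Lambda^c\C^{2c}$ of $\tilde E$ shows that $D$ is induced from the residue of the analogous projection for $GL_{2c}$. That residue is independent of $s$ up to twist. So the formula holds at $s=-\half$ as well.

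The map $D$ is non-zero. Otherwise Lemma \ref{lemdiff} for $GL_{2c}$ would give
\[\ord_0M_{GL}(\tau'_s,\tau')\le\ord_0M_{GL}(\tau_{s+1},\tau').\]
As $N_{GL}$ is invertible at $0$, the left side is the number of even $j$ with $0\le j<c$. By Lemma \ref{lemGL}, the right side is at most the number of even $j$ with $2\le j<c$. This is a contradiction.

The projections are given by $Z(\g)$, so they preserve supports. Hence $Df(1)$ is obtained by applying a non-zero scalar differential operator to $f$, in directions transversal to the parabolic subgroup of the first block. Let $Y$ be a non-zero subrepresentation of $\tau_{1/2}\rtimes\pi$, and take $v\in Y$ with $v(1)\neq0$. Testing on sections of the form $\bar n\mapsto\varphi(\bar n)v$ supported in the big cell, we see that $D(\tau'_{-1/2}\rtimes Y)\ne0$. But \eqref{kill} says that $D$ kills $\tau'_{-1/2}\rtimes e_0(\mathcal U\otimes E)$. This proves Claim 2.

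\smallskip
Finally, invert the two intertwining operators in Lemma \ref{lemdiff} for $\tau'$, using \eqref{fe}. We get
\[N(-s-1,\tau,\pi)\circ p=\frac{r(s+1,\tau,\psi)}{r(s,\tau',\psi)}\;e(s)\circ\big(N(-s,\tau',\pi)\otimes1\big).\]
Consider this at $s=-\half$. By Claim 2, the composite operator on the right has order at most $\kappa$. By Step 4, the ratio $\alpha(s+1,\tau,\psi)/\alpha(s,\tau',\psi)$ has a zero of order at least $\kappa$. The ratio $\beta(s,\tau',\psi)/\beta(s+1,\tau,\psi)$ has a simple pole. Since $p$ is surjective, $\ord_{-1/2}N(s,\tau,\pi)\le1$. This settles \eqref{exc} and completes the induction of Step 4.
\end{proof}

\section{main theorem \ref{mainthm} for eisenstein series}\label{secglobal}
Let $k$ be any number field. Let $\dot\pi\subset\A^2_{\dot\psi}$ be an irreducible discrete automorphic representation of $G_n$, with $\dot\psi=\boxplus_i(\rho_i,b_i)$. Let $\dot\tau=u(\rho,c)$ be a discrete automorphic representation of a general linear group. For $0\le j<c$, put $R_j=R$ if $j\equiv c-1\pmod2$, and let $R_j$ be the other one of $Sym^2$ and $\Lambda^2$ otherwise. The products of the local factors $\alpha$ and $\beta$ are
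\begin{align*}
\alpha(s)&=\prod_i\prod_{j\in\Sigma(c,b_i)}L(s-j,\rho\times\rho_i)\ \prod_{j=0}^{c-1}L(2s-j,\rho,R_j),\\
\beta(s)&=\prod_i\prod_{j\in\Sigma(c,b_i)}L(s+j+1,\rho\times\rho_i)\ \prod_{j=0}^{c-1}L(2s+j+1,\rho,R_j).
\end{align*}
Let $f$ be a holomorphic $K$-finite section of $\dot\tau_s\rtimes\dot\pi$. Let $S$ be a finite set of places, containing the infinite ones, outside which all the data are unramified. Write $\beta^S$ for the partial product.

\begin{thm}\label{thmglobal}
The section $\alpha(s)^{-1}\beta^S(s)M(s)f$ is entire. The normalized Eisenstein series $\beta^S(s)\mathcal E(s,f)$ has only finitely many poles in $\C$. They lie in a finite subset of $\half\Z$ which is independent of $f$ and $S$, and there are none unless $\rho$ is self-dual.
\end{thm}
\begin{proof}
By the Gindikin--Karpelevich formula, the section $f^*=\alpha(s)^{-1}\beta^S(s)M(s)f$ is obtained by applying $M_v^*(s)$ at the places $v\in S$ and keeping the spherical vector elsewhere. It is entire by Main Theorem \ref{mainthm} and Remark \ref{remplus}.

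Consider first $\re s\ge0$. The series $\mathcal E(s,f)$ is holomorphic on $\re s=0$ by Langlands' theory, and it converges for large $\re s$. By Lemma \ref{lemEis}(a), its poles in between lie in $\half\Z$ and require $\rho$ to be self-dual. The factors of $\beta^S$ are evaluated at points of real part at least $1$. By the results of Jacquet--Shalika and Shahidi \cite{Sha81}, they are holomorphic there, except possibly at $s=0$ when $\rho$ is self-dual.

For $\re s<0$, the functional equation of Eisenstein series gives
\[\beta^S(s)\,\mathcal E(s,f)=\alpha(s)\,\mathcal E(-s,f^*).\]
The complete $L$-functions in $\alpha(s)$ are evaluated at points of negative real part. They are holomorphic there by their functional equations \cite{Sha90}. So the first case, applied to $\dot\tau^\vee$ and $f^*$, finishes the proof.
\end{proof}

\begin{rem}
Apart from finitely many half-integers, every pole of $\mathcal E(s,f)$ is thus a zero of $\beta^S(s)$, of at least the same order. For a symplectic group with $n=0$ and a Hecke character $\rho$, this is the known finiteness of the poles of normalized Siegel Eisenstein series \cite{KR,Ike}.
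\end{rem}

\end{document}
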